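\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\BB}{\mathbb B}
\newcommand{\WW}{\mathbb W}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\W}{\mathcal W}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\Ik}{\mathfrak I}
\newcommand{\nk}{\mathfrak n}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\ax}[1]{\textsf{#1}}

\begin{document}

\title{Numerosities of sets of tuples, with and without P-points}
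\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 03E65, 03E05; secondary 03C20, 03H15.}

\begin{abstract}
We determine the set theoretic hypotheses needed for the equinumerosity relations of Forti and Morana Roccasalvo, who obtained them from Ramsey ultrafilters. No hypothesis is needed in general: \ax{ZFC} proves that the finitary sets of tuples from any infinite set carry an equinumerosity, whose numerosities are the non-negative part of a ring of hyperintegers. On the other hand, \emph{natural} equinumerosities on sets of tuples of natural numbers exist if and only if there is a P-point. In that case there are gauge ultrafilters which are not P-points, contrary to a conjecture of those authors.
\end{abstract}

\maketitle

\section*{Introduction}

This paper concerns the existence of \emph{equinumerosity relations} in the sense of M.~Forti and G.~Morana Roccasalvo \cite{FM}. Such a relation compares sets of tuples according to Euclid's common notions, so a proper part is always smaller than the whole. It also allows subtraction: of two sets of different sizes, the smaller one can be enlarged to a set equinumerous to the other. It is this requirement that makes existence a problem.

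The subject began with the numerosities of labelled sets of V.~Benci and M.~Di Nasso \cite{BD}, which exist exactly when selective (Ramsey) ultrafilters do. Sets of ordinals and point sets over the real line were treated in \cite{BDF,DF}, where subtraction for uncountable sets remained open. A.~Blass, Di Nasso and Forti \cite{QSU} matched ``asymptotic'' numerosities with quasi-selective ultrafilters. The main theorems of \cite{FM} identify the equinumerosities over $\N$ with the \emph{gauge ideals} of a ring of power series, and the ``natural'' ones with the \emph{gauge ultrafilters}. The only examples given there come from Ramsey ultrafilters. The authors ask whether equinumerosities, natural or not, exist in \ax{ZFC}, and whether there are non-Ramsey gauge ultrafilters. They conjecture that every gauge ultrafilter is a P-point.

Here we settle these questions.
\begin{itemize}
\item \emph{Equinumerosities exist in \ax{ZFC}}, over $\N$ and over every other infinite set (Theorem \ref{main}). In particular gauge ideals exist.
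\item \emph{Natural equinumerosities over $\N$ exist if and only if there is a P-point} (Theorem \ref{ppoint}).
\item \emph{If there is a gauge ultrafilter, then there is one that is not a P-point} (Corollary \ref{many}). A P-point is isomorphic to a gauge ultrafilter exactly when it has a selective image (Theorem \ref{class}).
\end{itemize}
The later preprints \cite{DF22,F22} assert that natural equinumerosities exist in \ax{ZFC} over sets of every cardinality. Our second result shows that this cannot be proved in the countable case, and we locate the gap in Remark \ref{gap}. To our knowledge, Theorem \ref{main} is the first valid construction in \ax{ZFC}.

The first two results have a common explanation. A natural equinumerosity takes all values in an ultrapower of $\N$. One of these values, the length of the initial segment of $\N$ that has been counted, has the lowest possible order of infinity, and this produces a P-point. To avoid it we count with integer weights, chosen so that the residues of a numerosity modulo two infinite numbers lie in two different ultrapowers. Small numerosities then lie in both, and we arrange that the intersection has no lowest order of infinity. Intersections and amalgamations of ultrapowers were studied by Blass \cite{B72,B77}, and Lemma \ref{amalg} is in the spirit of that work.

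Section \ref{defs} recalls the axioms and the method of counting by assignments. Section \ref{zfc} contains the construction in \ax{ZFC}, and Section \ref{nat} deals with natural equinumerosities. In Section \ref{final} we consider comparison by subsets and list what remains open.

For ultrapowers we refer to \cite{CK}. A nonprincipal ultrafilter on a countable set is a \emph{P-point} if every function into $\N$ is constant or finite-to-one on one of its members. A nonprincipal ultrafilter on $\N$ is \emph{selective} if every $2$-colouring of pairs has a homogeneous set in it. Equivalently, every $f:\N\to\N$ is nondecreasing on one of its members \cite[Prop.~4.1]{BD}.

\section{Equinumerosities and assignments}\label{defs}

Fix an infinite set $L$, the \emph{line}. A \emph{tuple} is a nonempty finite sequence $a$ of points of $L$, and $\supp a$ is the set of its entries. Points are identified with tuples of length $1$. For a set $X$ of tuples and $F\subseteq L$, put $X_F=\{a\in X\mid \supp a\subseteq F\}$. The set $X$ is \emph{finitary} if $X_F$ is finite for all finite $F$, and \emph{finite dimensional} if its tuples have bounded length. Let $\WW(L)$ be the family of finitary sets. The product $X\times Y$ is the set of concatenations, and $X,Y$ are \emph{multipliable} if concatenation is injective on the pairs from $X$ and $Y$.

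The following definition is that of \cite{FM}, where $L=\N$.

\begin{definition}
Let $\approx$ be an equivalence relation on $\WW(L)$. Write $X\succ Y$, or $Y\prec X$, if $X\approx X'\supsetneq Y'\approx Y$ for some $X',Y'$. The relation $\approx$ is an \emph{equinumerosity} if it obeys these principles:
\begin{description}
\item[\ax{AP}] $X\approx Y$ is equivalent to $X\setminus Y\approx Y\setminus X$.
\item[\ax{ZP}] One and only one of $X\approx Y$, $X\succ Y$, $X\prec Y$ holds.
\item[\ax{TP}] $X\approx T[X]$ for each injection $T$ that rearranges the entries of every tuple of $X$.
\item[\ax{UP}] $X\times\{l\}\approx X$ for each $l\in L$.
\item[\ax{PP}] $X\approx X'$ and $Y\approx Y'$ imply $X\times Y\approx X'\times Y'$, provided both pairs of factors are multipliable.
\end{description}
It is \emph{natural} if moreover
\begin{description}
\item[\ax{NP}] $X\approx T[X]$ for each injection $T$ with $\supp T(a)=\supp a$ for all $a\in X$.
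\end{description}
\end{definition}

An \emph{assignment} is a function $x:L\to\N$ with finitely many nonzero values. It gives the tuple $(a_1,\dots,a_k)$ the \emph{weight} $x(a_1)\cdots x(a_k)$. A finitary set $X$ has finite total weight, which we denote by $S_X(x)$.

A \emph{counting system} is a family $(x_i)_{i\in I}$ of assignments, together with an ultrafilter $\U$ on $I$, such that for each $l\in L$ we have $x_i(l)=1$ for $\U$-almost all $i$. This is the integer valued case of the counting sets of \cite[\S2]{FM}. Put
\[
\nk(X)=[\,i\mapsto S_X(x_i)\,]_\U\in\N^I/\U ,
\]
and say that the system \emph{induces} the relation $\nk(X)=\nk(Y)$.

\begin{lemma}\label{system}
Suppose that every positive difference $\nk(X)-\nk(Y)$ is a value of $\nk$. Then the induced relation is an equinumerosity, and $X\succ Y$ holds exactly when $\nk(X)>\nk(Y)$.
\end{lemma}

\begin{proof}
The map $\nk$ is additive on disjoint unions and multiplicative on multipliable pairs, and it is invariant under the maps in \ax{TP}. Each tuple has weight $1$ almost everywhere. This gives \ax{AP}, \ax{TP}, \ax{UP} and \ax{PP}. It also gives $\nk(Z)\ge1$ for $Z\ne\emptyset$, so $X\succ Y$ implies $\nk(X)>\nk(Y)$.

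Conversely, let $\nk(X)-\nk(Y)=\nk(Z)>0$. Fix distinct $l,l'\in L$. To each $z\in Z$ append one $l$ and then $h(z)$ copies of $l'$. Since $Y$ is finitary, we can choose $h(z)$ so that the new tuple is not in $Y$. This operation is injective, and its range $Z'$ is finitary. It preserves all weights whenever $x_i(l)=x_i(l')=1$. Hence $X\approx Y\cup Z'\supsetneq Y$, and \ax{ZP} follows.
\end{proof}

If $Y$ and $Z$ are finite dimensional, then $h$ can be taken constant, and $Z'$ is finite dimensional too.

\section{Equinumerosities in \ax{ZFC}}\label{zfc}

In this section we prove our main result.

\begin{theorem}\label{main}
For every infinite set $L$ there is a counting system that induces an equinumerosity on $\WW(L)$. The values of $\nk$ form the non-negative part of a subring $\Gamma$ of an ultrapower of $\Z$. Moreover:
\begin{enumerate}
\item every value of $\nk$ is attained by a set in which each point of $L$ occurs in only finitely many tuples;
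\item if $X\succ Y$ and both sets are finite dimensional, then $X$ is equinumerous to a finite dimensional superset of $Y$.
\end{enumerate}
\end{theorem}

We define first the ultrafilter, then the ring $\Gamma$, and finally the assignments.

Take a set $\Lambda$ with $|\Lambda|=|L|$, and let $\FF$ be the set of its nonempty finite subsets. A \emph{chain} is a sequence $b=(b_1,\dots,b_r)$ in $\FF$ with $r\ge 1$ and $b_1\supsetneq\dots\supsetneq b_r$. Its \emph{length} is $\lh b=r$ and its \emph{top} is $b_1$. Only finitely many chains have a given top. Let $\BB$ be the set of chains, and put
\[
\Omega=\{(b,b')\in\BB^2\mid b_1=b_1'\}.
\]
The \emph{top} of $\omega=(b,b')\in\Omega$ is $b_1$.

Fix a nonprincipal ultrafilter $\cN$ on $\N$, and an ultrafilter $\V$ on $\FF$ that is \emph{fine}, i.e.\ contains $\{F\mid l\in F\}$ for every $l\in\Lambda$. We write $(\V F)$ for ``for $\V$-almost all $F$'', and likewise for other ultrafilters. Define $\W_k$ on $\BB$ for $k\ge0$, then $\U_k$ on $\Omega$ for $k\ge1$, and finally $\U$ on $\Omega$, by
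\begin{align*}
A\in\W_k&\iff(\cN r)(\V F_r)(\V F_{r-1})\cdots(\V F_{k+1})\ \ (F_{k+1},\dots,F_r)\in A,\\
A\in\U_k&\iff(\W_k c)(\W_k c')(\V F_k)\cdots(\V F_1)\ \ (t^\frown c,\,t^\frown c')\in A,\\
A\in\U&\iff(\cN k)\ \ A\in\U_k ,
\end{align*}
where $t=(F_1,\dots,F_k)$. Almost every $F$ properly includes any given finite set. So the sequences displayed are almost always chains, and these formulas define ultrafilters. Expanding the quantifiers, we see that
\begin{equation}\label{marg}
\text{both projections }\Omega\to\BB\text{ send each }\U_k,\text{ and hence }\U,\text{ to }\W_0 .
\end{equation}
For the rest of this section, ``a.e.'' means ``for $\U$-almost all $\omega=(b,b')$''.

\begin{lemma}\label{amalg}
Let $k\ge1$, $F\in\FF$ and $h:\FF\to\N$.
\begin{enumerate}
\item The chains $b,b'$ have length greater than $k$, have the same first $k$ entries, and satisfy $b_k\supsetneq F$, a.e.
\item $h(b_{k+1})\le|b_k|$ a.e.
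\item Let $f,f':\BB\to\N$ satisfy $f(b)=f'(b')$ a.e. Then either $f(b)$ is a.e.\ constant, or there is $j$ such that $f(b)>|b_j|$ a.e.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (1) holds modulo $\U_j$ for every $j\ge k$. Assertion (2) follows from \eqref{marg}, because $F_k$ is quantified after $F_{k+1}$ in the definition of $\W_0$.

For (3), suppose that for each $j$ we have $f(b)\le|b_j|$ a.e. Choose $n$ such that $f(b)=f'(b')$ holds modulo $\U_n$. By \eqref{marg}, the inequality $f(b)\le|b_{n+1}|$ also holds modulo $\U_n$. Therefore
\[
(\W_n c)(\W_n c')(\V F_n)\cdots(\V F_1)\quad f'\big((F_1,\dots,F_n)^\frown c'\big)\le|c_1| .
\]
Fix one $c$ for which the rest of this formula is true. It says that $f'$ is bounded by the number $|c_1|$ modulo $\W_0$. So $f'$ is constant modulo $\W_0$, and $f(b)=f'(b')$ is a.e.\ constant.
\end{proof}

For $F\in\FF$ put
\[
p(F)=|F|+1,\qquad q(F)=|F|+2,\qquad D(F)=p(F)q(F).
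\]
When $\omega\in\Omega$ is given, $p,q,D$ denote the values at its top. Call $g:\Omega\to\Z$ \emph{split} if there are $f,f':\BB\to\Z$ such that, for all $(b,b')\in\Omega$,
\begin{equation}\label{split}
g(b,b')\equiv f(b)\pmod p,\qquad g(b,b')\equiv f'(b')\pmod q .
\end{equation}
The split functions form a ring containing the constants. Let $\Gamma$ be its image in $\Z^\Omega/\U$.

\begin{lemma}\label{small}
If $g$ is split and $g\ge0$ a.e., then either $g$ is a.e.\ constant, or there is $j$ such that $g>|b_j|$ a.e.
\end{lemma}

\begin{proof}
We may assume that $g\le|b_1|$ a.e., so that $0\le g<p<q$ a.e. Then $g(b,b')$ is a.e.\ the least non-negative residue of $f(b)$ modulo $p(b_1)$, which depends only on $b$. It is also a.e.\ the least non-negative residue of $f'(b')$ modulo $q(b'_1)$, which depends only on $b'$. Apply Lemma \ref{amalg}(3).
\end{proof}

Next we give names to the points of $L$. There are two disjoint kinds of \emph{labels}. Each label has a \emph{level}, which is a positive integer, and a \emph{top}, which belongs to $\FF$.
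\begin{itemize}
\item A \emph{residue label} is a triple $(t,u,v)$. Here $t$ is a chain, and $u,v$ are functions on the set of chains with top $t_1$, with values in $\{0,\dots,p(t_1)-1\}$ and $\{0,\dots,q(t_1)-1\}$ respectively. Its level is $\lh t$ and its top is $t_1$.
\item A \emph{carry label} of $\omega\in\Omega$ is a triple $(k,\omega,i)$ with $1\le k\le|F|$ and $0\le i<H(F)$, where $F$ is the top of $\omega$. Its level is $k$ and its top is $F$.
\end{itemize}
The number $H(F)$ is defined by recursion on $|F|$, as
\[
H(F)=D(F)\,(1+R(F)),
\]
where $R(F)$ counts the residue labels with top $\subseteq F$ and the carry labels with top $\subsetneq F$. Each $F$ is the top of finitely many labels, and of at least one. So there are $|L|$ labels, and from now on \emph{we identify $L$ with the set of labels}.

A label of level $k$ is \emph{old for} the chain $b$ if $\lh b\ge k$ and its top is a proper subset of $b_k$. Define an assignment $\xi_b$ by
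\[
\xi_b(\lambda)=\begin{cases}
1&\text{if $\lambda$ is old for $b$,}\\
u(b)&\text{if $\lambda=(t,u,v)$ is a residue label and $t$ is an initial segment of $b$,}\\
0&\text{otherwise.}
\end{cases}
\]
The first two cases exclude each other, since in the second the top of $\lambda$ is $b_1$. Define $\xi'_b$ in the same way, with $v(b)$ in place of $u(b)$.

Now let $\omega=(b,b')\in\Omega$. If $\lambda$ is a carry label of $\omega$, put $x_\omega(\lambda)=D$. For every other label, let $x_\omega(\lambda)$ be the unique integer in $[0,D)$ such that
\begin{equation}\label{crt}
x_\omega(\lambda)\equiv\xi_b(\lambda)\pmod p,\qquad x_\omega(\lambda)\equiv\xi'_{b'}(\lambda)\pmod q .
\end{equation}
These congruences hold for the carry labels of $\omega$ as well, because $\xi_b$ and $\xi'_{b'}$ vanish on them.

A label of nonzero weight is either counted by $R(b_1)$ or is a carry label of $\omega$. So $x_\omega$ is an assignment and, writing $H=H(b_1)$,
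\begin{equation}\label{total}
S_L(x_\omega)\le D\,R(b_1)+|b_1|HD\le(DH)^2 .
\end{equation}
By Lemma \ref{amalg}(1), a fixed label is a.e.\ old for both $b$ and $b'$, and then it has weight $1$. Thus $(x_\omega)_{\omega\in\Omega}$ and $\U$ form a counting system. By \eqref{crt}, each function $\omega\mapsto S_X(x_\omega)$ is split, with $f(b)=S_X(\xi_b)$ and $f'(b')=S_X(\xi'_{b'})$. Hence $\nk$ takes its values in $\Gamma$.

\begin{lemma}\label{repr}
Let $g$ be split, with $g\ge0$ a.e. Then $[g]_\U=\nk(Z)$ for a set $Z$ in which each label occurs in only finitely many tuples. If there is a finite dimensional $X$ with $g(\omega)\le S_X(x_\omega)$ for all $\omega$, then $Z$ can be taken finite dimensional.
\end{lemma}

\begin{proof}
If $g$ is a.e.\ constant, a finite set will do. Otherwise, by Lemma \ref{small}, fix $k\ge2$ such that $g>|b_{k-1}|$ a.e. Fix $f,f'$ as in \eqref{split}. Call $\omega=(b,b')$ \emph{good} if $b$ and $b'$ have a common initial segment of length $k$, and denote that segment by $t(\omega)$. In this case $k\le|b_1|$, so $\omega$ has $H$ carry labels of level $k$.

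By recursion on $|F|$ we define a number $J(F)$, a residue label $\lambda_t$ for each chain $t$ of length $k$ and top $F$, and a finite set of tuples $Z_\omega$ for each good $\omega$ with top $F$. First put
\[
J(F)=\big|\{t\in\BB\mid \lh t=k,\ t_1\subsetneq F\}\big|+\sum\{\,|Z_\omega| : \omega\text{ is good, with top}\subsetneq F\}.
\]
If $t$ has length $k$ and top $F$, then $J(t_k)$ is now defined. Let $\lambda_t=(t,u,v)$, where for all chains $b$ with top $F$
\[
u(b)\equiv f(b)-J(t_k)\pmod{p(F)},\qquad v(b)\equiv f'(b)-J(t_k)\pmod{q(F)} .
\]
If $\omega=(b,b')$ is good with top $F$, put $e=g(\omega)-J(b_k)$. For $e<0$ let $Z_\omega=\emptyset$. For $e\ge0$ take the least $d\ge1$ with $e\le(DH)^d$, and write
\[
e=a_0+a_1D+\dots+a_dD^d,\qquad 0\le a_j<D\ \ (j<d),\qquad 0\le a_d\le H^d .
\]
Since $D\le H$, we have $a_j\le H^j$ for $1\le j\le d$. So we can let $Z_\omega$ consist of exactly $a_j$ tuples of length $j$, for each $1\le j\le d$, whose entries are carry labels of $\omega$ of level $k$.

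Let $Z$ consist of all the $\lambda_t$ and all the members of the sets $Z_\omega$. Each label occurs in finitely many tuples of $Z$, so $Z$ is finitary.

Let $\omega=(b,b')$ be good with $e\ge0$; we compute $S_Z(x_\omega)$. Every label occurring in $Z$ has level $k$. Such a label is old for $b$ if and only if it is old for $b'$, if and only if its top is properly included in $b_k$. Also, all entries of a tuple of $Z$ have the same top. Hence the contributions are as follows.
\begin{itemize}
\item There are $J(b_k)$ tuples made of old labels, each of weight $1$.
\item The weight of $\lambda_{t(\omega)}$ lies in $[0,D)$ and is congruent to $e$ modulo $p$ and modulo $q$. So it is $a_0$.
\item The set $Z_\omega$ has total weight $a_1D+\dots+a_dD^d$.
\item All other tuples of $Z$ have weight $0$.
\end{itemize}
Thus $S_Z(x_\omega)=J(b_k)+e=g(\omega)$. By Lemma \ref{amalg}, almost every $\omega$ is good and satisfies $J(b_k)\le|b_{k-1}|<g(\omega)$. Therefore $\nk(Z)=[g]_\U$.

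Finally, suppose that $g(\omega)\le S_X(x_\omega)$ for all $\omega$, and that the tuples of $X$ have length at most $n$. By \eqref{total} we always have $e\le\sum_{j=1}^n(DH)^{2j}\le(DH)^{2n+1}$. So no tuple of $Z$ is longer than $2n+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{repr}, the range of $\nk$ is the whole non-negative part of the ring $\Gamma$, and (1) holds. So Lemma \ref{system} applies. For (2), use Lemma \ref{repr} with $g(\omega)=S_X(x_\omega)-S_Y(x_\omega)$, and the observation following Lemma \ref{system}.
\end{proof}

Now let $L=\N$. Consider the integer power series in $t_0,t_1,\dots$ that have only finitely many monomials in each finite set of variables. The set $X$ has the \emph{characteristic series} $\sum_{a\in X}t_{a_1}\cdots t_{a_k}$. Let $\RR$ be any unital ring of such series that contains the characteristic series of the sets in Theorem \ref{main}(1). This covers the ring generated by all characteristic series, considered in \cite{FM}. Let $\RR^+$ consist of the nonzero members of $\RR$ with non-negative coefficients. An ideal $\Ik$ is \emph{gauge} if it contains all $t_n-1$, is disjoint from $\RR^+$, and every $S\notin\Ik$ is congruent modulo $\Ik$ to $P$ or $-P$ for some $P\in\RR^+$.

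\begin{cor}
The ring $\RR$ has a gauge ideal.
\end{cor}

\begin{proof}
By \eqref{crt}, the map $S\mapsto[\,\omega\mapsto S(x_\omega)\,]_\U$ is a homomorphism from $\RR$ to $\Gamma$. It sends each $t_n$ to $1$, and it sends $\RR^+$ onto the positive part of $\Gamma$, by Lemma \ref{repr}. So its kernel is gauge.
\end{proof}

\begin{remark}
The equinumerosity of Theorem \ref{main} is never natural. Each $x_\omega$ takes the value $D>1$, so the diagonal $\{(l,l)\mid l\in L\}$ is strictly greater than $L$.
\end{remark}

\section{Natural equinumerosities and P-points}\label{nat}

From now on $L=\N$, and $\FF$ is the set of nonempty finite subsets of $\N$. For $X\in\WW(\N)$ put $c_X(F)=|X_F|$. Every $E\in\FF$ is the support of infinitely many tuples, so the functions $c_X$ make up the set
\[
\cC=\Big\{F\mapsto\sum_{E\in\FF,\ E\subseteq F}n_E\ \Big|\ n_E\in\N\text{ for all }E\in\FF\Big\}.
\]

\begin{definition}
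A fine ultrafilter $\U$ on $\FF$ is \emph{gauge} if every $f:\FF\to\N$ agrees with a member of $\cC$ on a set in $\U$. It is \emph{Euclidean} if every $f:\FF\to\N$ is nondecreasing with respect to inclusion on a set in $\U$.
\end{definition}

The first notion comes from \cite{FM}. It is stated there for squares $f$, which is equivalent by Lagrange's four square theorem. The second comes from \cite{DF22,F22}. Clearly gauge ultrafilters are Euclidean.

The next proposition is due to Forti and Morana Roccasalvo \cite[\S2]{FM}. We include a direct proof, which avoids power series.

\begin{proposition}\label{corr}
The natural equinumerosities on $\WW(\N)$ are exactly the relations ``$c_X=c_Y$ modulo $\U$'', where $\U$ is a gauge ultrafilter.
\end{proposition}

\begin{proof}
If $\U$ is gauge, apply Lemma \ref{system} to the characteristic functions of the sets $F\in\FF$. The principle \ax{NP} is clear.

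Conversely, let $\approx$ be a natural equinumerosity. By M\"obius inversion, $\cC-\cC=\Z^\FF$, and $c_X$ determines the number of tuples of $X$ with each support. So $c_X=c_Y$ implies $X\approx Y$, by \ax{NP}, and $\approx$ induces an equivalence $\sim$ on $\cC$. Any $a,b,c\in\cC$ can be realized by pairwise disjoint sets. Hence \ax{AP} shows that $a\sim b$ if and only if $a+c\sim b+c$. It follows that $\Ik=\{a-b\mid a\sim b\}$ is a subgroup of $\Z^\FF$, and that $a-b\in\Ik$ only if $a\sim b$. By \ax{ZP},
\begin{equation}\label{cone}
\Ik\cap\cC=\{0\},\qquad \Z^\FF=(\Ik+\cC)\cup(\Ik-\cC).
\end{equation}
Let $e_n$ be the characteristic function of $\{F\mid n\in F\}$. By \ax{UP}, we have $fe_n-f\in\Ik$ for all $f\in\Z^\FF$.

We claim that $\Ik$ is an ideal. For $|E|\ge2$ consider the tuples that begin with one or more copies of $\min E$, continue with the other elements of $E$ in increasing order, and end with one more $\min E$. Among all these tuples, for all $E$, none is a proper initial segment of another. So any set of them is multipliable, as a left factor, with every set. Given $Z$, all tuples of $Z\times\{(0,1)\}$ have supports of size at least $2$. Hence there is a set $Z'$ of our special tuples with $c_{Z'}=c_Ze_0e_1$. If $X\approx Y$, then $Z'\times X\approx Z'\times Y$ by \ax{PP}. Thus $c_Ze_0e_1(c_X-c_Y)\in\Ik$, so $c_Z(c_X-c_Y)\in\Ik$, and the claim follows.

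The nonzero members of $\cC$ are closed under sums and products. By \eqref{cone}, $Q=\Z^\FF/\Ik$ is therefore an ordered domain whose non-negative part is the image of $\cC$. Its only idempotents are $0$ and $1$, so $\U=\{A\subseteq\FF\mid \chi_A-1\in\Ik\}$ is an ultrafilter. It is fine because $e_n-1\in\Ik$. By Lagrange's theorem, every function $\FF\to\N$ is non-negative in $Q$.

If $f$ vanishes on some $A\in\U$, then $f=f(1-\chi_A)\in\Ik$. If $f$ has no zeros on some $A\in\U$, then $(f^2-1)\chi_A$ has non-negative values, so $f^2\ge1$ in $Q$ and $f\notin\Ik$. Thus congruence modulo $\Ik$ is equality modulo $\U$. Since every function $\FF\to\N$ is congruent to a member of $\cC$, the ultrafilter $\U$ is gauge.
\end{proof}

For $F\in\FF$ put $\mu(F)=\min(\N\setminus F)$. If $\U$ is fine, then its image $\mu(\U)$ is nonprincipal.

\begin{lemma}\label{image}
If $\U$ is Euclidean, then $\mu(\U)$ is a P-point.
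\end{lemma}

\begin{proof}
Let $g:\N\to\N$ be nonconstant modulo $\mu(\U)$, and let $g\circ\mu$ be nondecreasing on $A\in\U$. Given $n$, pick $E\in A$ with $g(\mu(E))>n$. Every $F\in A$ with $\mu(F)>\max E$ includes $E$, so it satisfies $g(\mu(F))>n$. Hence $g$ is finite-to-one on $\mu[A]\in\mu(\U)$.
\end{proof}

For the converse we use sums of ultrafilters.

\begin{proposition}\label{sums}
Let $\V$ be a P-point on $\N$, and let $\W_n$ be arbitrary nonprincipal ultrafilters on $\N$. Then the ultrafilter
\[
\cS=\{A\subseteq\N^2\mid(\V n)(\W_nm)\ (n,m)\in A\}
\]
is isomorphic to a gauge ultrafilter.
\end{proposition}

\begin{proof}
Fix injections $\alpha,\beta:\N^2\to\N$ with disjoint ranges, such that $\alpha(n,m)>n$ and $\beta(n,m)>n$. Put
\[
G(n,m)=\{0,\dots,n-1\}\cup\{\alpha(n,i)\mid i\le m\}\cup\{\beta(n,m)\}.
\]
We have $\mu(G(n,m))=n$ and $|G(n,m)|=n+m+2$. So $G$ is injective and $G(\cS)$ is fine. It suffices to find, for each $f:\N^2\to\N$, a function $c:\N\to\N$ with
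\begin{equation}\label{lin}
f(n,m)=\sum_{j\in G(n,m)}c(j)\qquad\text{modulo }\cS .
\end{equation}
If $f$ is constant modulo $\cS$, concentrate $c$ at $0$. Otherwise there are two cases. We write $C(n)=\sum_{j<n}c(j)$. The definitions of $c$ below are legitimate recursions, because $\alpha(n,m),\beta(n,m)>n$.

\emph{Case 1: for $\V$-almost all $n$, the function $f(n,\cdot)$ is nonconstant modulo $\W_n$.} Let $c$ vanish outside the range of $\beta$, and put
\[
c(\beta(n,m))=\max\{0,\,f(n,m)-C(n)\}.
\]
The sum in \eqref{lin} is $C(n)+c(\beta(n,m))$. Since $(\V n)(\W_nm)\ f(n,m)\ge C(n)$, we obtain \eqref{lin}.

\emph{Case 2: $f(n,m)=g(n)$ modulo $\cS$, where $g$ is nonconstant modulo $\V$.} Let $g$ be finite-to-one on $B\in\V$. For each $n\in B$ choose $i_n$ so large that
\begin{equation}\label{far}
g(n')\ge\sum_{j\in B,\ j\le n}g(j)\qquad\text{for all $n'\in B$ with $n'>\alpha(n,i_n)$.}
\end{equation}
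Let $c$ vanish outside the points $\alpha(n,i_n)$, $n\in B$, and put
\[
c(\alpha(n,i_n))=\max\{0,\,g(n)-C(n)\}\le g(n).
\]
We claim that $C(n')\le g(n')$ for $n'\in B$. Indeed, if $C(n')\ne0$, apply \eqref{far} to the largest $n\in B$ with $\alpha(n,i_n)<n'$. Consequently, for $n\in B$ and $m\ge i_n$, the sum in \eqref{lin} is $C(n)+c(\alpha(n,i_n))=g(n)$.
\end{proof}

Combining the last three results, we obtain

\begin{theorem}\label{ppoint}
The following are equivalent:
\begin{enumerate}
\item there is a natural equinumerosity on $\WW(\N)$;
\item there is a gauge ultrafilter;
\item there is a Euclidean ultrafilter on $\FF$;
\item there is a P-point.\qed
\end{enumerate}
\end{theorem}

Shelah proved it consistent that there are no P-points (see \cite{Wi}). So \ax{ZFC}, if consistent, does not prove that natural equinumerosities exist. On the other hand, Laver's model has no selective ultrafilters \cite{Mi}, while it has P-points because it satisfies $\mathfrak d=\mathfrak c$ \cite{Ke}. So the hypothesis used in \cite{FM} is strictly stronger than necessary.

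\begin{cor}\label{many}
If there is a gauge ultrafilter, then every ultrafilter on $\N$ is an image of a gauge ultrafilter, and there are $2^{\mathfrak c}$ pairwise non-isomorphic gauge ultrafilters that are not P-points.
\end{cor}

\begin{proof}
By Theorem \ref{ppoint} there is a P-point $\V$. Apply Proposition \ref{sums} with all $\W_n$ equal to a given nonprincipal $\W$. The first projection is neither constant nor finite-to-one on any member of $\cS$, so $\cS$ is not a P-point. The second projection sends $\cS$ to $\W$. There are $2^{\mathfrak c}$ choices of $\W$, and each $\cS$ has at most $\mathfrak c$ images on $\N$.
\end{proof}

Thus the conjecture of \cite{FM} holds only when it is vacuous. The P-points that do occur can be described exactly.

\begin{theorem}\label{class}
A P-point is isomorphic to a gauge ultrafilter if and only if one of its images is selective.
\end{theorem}

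\begin{proof}
Let $\U$ be a gauge P-point, and let $\mu$ be finite-to-one on $A\in\U$. Choose $0=n_0<n_1<\cdots$ such that $F\in A$ and $\mu(F)<n_j$ imply $\max F<n_{j+1}$. Put $\pi(F)=j$ when $n_j\le\mu(F)<n_{j+1}$. Shrink $A$ so that $\pi$ has constant parity on it. Then $\pi(F)<\pi(F')$ implies $F\subseteq F'$, for $F,F'\in A$. Given $g:\N\to\N$, the function $g\circ\pi$ is nondecreasing on some $A'\subseteq A$ in $\U$, so $g$ is nondecreasing on $\pi[A']$. Hence the nonprincipal ultrafilter $\pi(\U)$ is selective.

Conversely, let $\U$ be a P-point on $\N$ with $\pi(\U)$ selective. We may assume that $\pi$ is finite-to-one. Fix an injection $\beta:\N\to\N$ with $\beta(n)>\pi(n)$, and put
\[
G(n)=\{0,\dots,\pi(n)-1\}\cup\{\beta(n)\}.
\]
Then $G$ is injective and $G(\U)$ is fine. As before, it suffices to write each $f:\N\to\N$ as $\sum_{j\in G(n)}c(j)$ modulo $\U$, with $c\ge0$. We may assume that $f$ is finite-to-one on some $B\in\U$. For each $j$ choose $r(j)$ so large that
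\begin{itemize}
\item $\beta(n)<r(j)$ whenever $\pi(n)\le j$;
\item $f(n')\ge\sum\{f(n): n\in B,\ \pi(n)\le j\}$ whenever $n'\in B$ and $\pi(n')\ge r(j)$.
\end{itemize}
By selectivity there is $A\in\pi(\U)$ such that $j'\ge r(j)$ for all $j<j'$ in $A$. Put $B'=B\cap\pi^{-1}[A]$. For $n,n'\in B'$, we have $\beta(n)\in G(n')$ if and only if $n=n'$ or $\pi(n)<\pi(n')$. Let $c$ vanish outside $\beta[B']$, and for $n'\in B'$ define recursively
\[
c(\beta(n'))=f(n')-\sum\{c(\beta(n)): n\in B',\ \pi(n)<\pi(n')\}.
\]
By induction and the choice of $r$, we have $0\le c(\beta(n'))\le f(n')$. So $c$ is as required.
\end{proof}

Under the Continuum Hypothesis there are non-selective P-points with a selective image \cite[\S2]{QSU}. So even a gauge P-point need not be selective.

\begin{remark}\label{gap}
In \cite[\S1.5]{DF22} and \cite[\S2]{F22}, Euclidean ultrafilters are derived from a partition property for pairs of finite sets. For a countable line that property follows from Ramsey's theorem, so by Theorem \ref{ppoint} the derivation cannot be carried out in \ax{ZFC}. The argument shows that any finitely many functions are nondecreasing on a common cofinal set. It then concludes that the cofinal sets $H_\psi$, chosen one for each function $\psi$, have the finite intersection property. But the common set depends on the finite family, and nothing makes the individual choices compatible.
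\end{remark}

\section{Final remarks and open questions}\label{final}

The principle \ax{ZP} compares sets by enlarging the smaller one. One may instead ask, as in \cite{DF,QSU}, to shrink the larger one:
\begin{description}
\item[\ax{SubP}] If $X\prec Y$, then $X$ is equinumerous to a subset of $Y$.
\end{description}
For counting systems, this is the point at which selective ultrafilters become necessary.

\begin{theorem}\label{subset}
The following are equivalent:
\begin{enumerate}
\item some natural equinumerosity on $\WW(\N)$ satisfies \ax{SubP};
\item some counting system induces an equinumerosity on $\WW(\N)$ that satisfies \ax{SubP};
\item there is a selective ultrafilter.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2) follows from Proposition \ref{corr}.

(2)$\Rightarrow$(3). Let $\U$ be the ultrafilter of the system. By \ax{ZP}, the relation $X\prec Y$ is equivalent to $\nk(X)<\nk(Y)$, and every non-negative difference of values of $\nk$ is a value of $\nk$. For an assignment $x$, let $m$ be least with $x(m)\ne1$, and let $z$ be least with $x(z)=0$. Then $m\le z$, and $m$ exceeds any given number almost everywhere.

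We claim that $m=z$ almost everywhere. Let $X$ contain one tuple for each $k$, made of $3^k$ copies of each of $0,\dots,k$. Define $Y$ likewise, with $2\cdot3^k$ copies. Consider an assignment with $1\le m<z$, and put $r=z-1$, $v=x(0)\cdots x(r)\ge2$ and $y=v^{3^r}$. The tuples with $k>r$ have weight $0$. The tuple with $k=r$ has weight $y$ in $X$, and $y^2$ in $Y$. In either set, the tuples with $k<r$ have total weight at most $rv^{2\cdot3^{r-1}}<y$. So
\[
y\le S_X(x)<2y\le y^2\le S_Y(x),
\]
while no subset of $Y$ has total weight in $[y,y^2)$. By \ax{SubP}, such assignments form a set outside $\U$, and the claim follows.

For $h:\N\to\N$, let $X_h$ consist of the tuples $(0,1,\dots,k)$ followed by $j$ zeros, for all $k$ and all $j<h(k)$. By the claim, $\nk(X_h)$ is the class of $\sum_{k<m}h(k)$. Every subset of $X_h$ has a numerosity of the same form. Given $f:\N\to\N$, put $h(k)=f(k+1)$, and let $h'$ agree with $f$ except that $h'(0)=0$. The class of $f(m)$ is $\nk(X_h)-\nk(X_{h'})$. So it is a value of $\nk$ not exceeding $\nk(X_h)$, and by \ax{SubP} it is attained by a subset of $X_h$. Hence $f(m)$ agrees almost everywhere with a nondecreasing function of $m$. Thus the image of $\U$ under $m$ is selective.

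(3)$\Rightarrow$(1). We argue as in \cite{QSU,FM}. Let $\V$ be selective and put $F_n=\{0,\dots,n\}$. The image of $\V$ under $n\mapsto F_n$ is gauge: if $f(F_n)$ is nondecreasing on a set in $\V$, take its successive increments on that set as the coefficients $n_E$. Now let $X\prec Y$ in the corresponding equinumerosity. Choose $\{n_0<n_1<\cdots\}\in\V$ on which $|Y_{F_n}|-|X_{F_n}|$ is positive and nondecreasing. Select $|X_{F_{n_0}}|$ tuples from $Y_{F_{n_0}}$. For each $j$, select $|X_{F_{n_{j+1}}}|-|X_{F_{n_j}}|$ tuples from $Y_{F_{n_{j+1}}}\setminus Y_{F_{n_j}}$. The selected tuples form a subset of $Y$ equinumerous to $X$.
\end{proof}

\begin{remark}
A \emph{$\U$-congruence} is an injection $\tau:X\to Y$ with $\tau[X_F]=Y_F$ for $\U$-almost all $F$. It is left open in \cite[\S3]{FM} whether sets that are equinumerous modulo a gauge ultrafilter $\U$ are always $\U$-congruent. This fails for the ultrafilters $G(\cS)$ of Proposition \ref{sums}. Let $X$ be the range of $\beta$. Then $|X_{G(n,m)}|$ is a function of $n$ tending to infinity. Let $c$ be given by Case 2 for this function, and let $Y$ have $c(j)$ tuples of support $\{j\}$ for each $j$, and no others. Then $X\approx Y$. For fixed $n\in B$, the set $Y_{G(n,m)}$ is the same for all $m\ge i_n$, whereas the sets $X_{G(n,m)}$ are pairwise distinct. So no injection is a congruence.
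\end{remark}

Three questions are left open here. First, Theorem \ref{subset} concerns integer weights only. We do not know whether \ax{ZFC} proves that some equinumerosity of another kind satisfies \ax{SubP}. Second, Lemma \ref{image} uses the countability of the line. In view of Remark \ref{gap}, the existence of \emph{natural} equinumerosities over uncountable lines should be regarded as open. Third, Proposition \ref{sums} and Theorem \ref{class} do not describe all gauge ultrafilters up to isomorphism, and it would be interesting to have such a description.

\end{document}
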